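\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hp}{h^{(p)}}
\newcommand{\hq}{h^{(q)}}
\newcommand{\Nm}{N_{\rm max}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Area Laws without Localization]{Area Laws without Localization for Harmonic and Anharmonic Disordered Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the area law for the logarithmic negativity of disordered oscillator systems does not require localization. On any graph of bounded degree it holds, uniformly in the temperature and in the ground state, once the diagonal of the static Green function has a bounded logarithmic moment. This follows from a determinant bound which is attained. For attractive couplings the bound persists, with the same constant, when arbitrary convex on-site potentials are added. It also controls the entanglement of formation.
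\end{abstract}

\maketitle

\section{Introduction}

An area law says that the entanglement between a region and its surroundings is at most proportional to the size of their interface. Oscillator lattices are a natural place to ask which properties of a Hamiltonian are responsible for such a law. They include gapped and gapless, ordered and disordered systems, and in the harmonic case the logarithmic negativity of Vidal and Werner \cite{VW} can be computed from one-particle data.

Area laws for gapped harmonic lattices were obtained in \cite{AEPW,PEDC,CEPD}, and half-spaces in gapless translation invariant systems were studied in \cite{CEP}. Nachtergaele, Sims and Stolz \cite{NSS} replaced the gap by the exponential decay of averaged eigenfunction correlators. They verified this hypothesis for random on-site springs on $\Z^\nu$ and, at large disorder, on general graphs. Weak disorder on general graphs, random masses and random couplings remained open. Later work gave new proofs \cite{BSW} and treated quenches \cite{AR} and single excitations \cite{ARSS}, still under a localization hypothesis. Beyond Gaussian states, there is an entropy area law for gapped anharmonic chains \cite{KK}. For finite spins there are thermal negativity bounds which deteriorate as the temperature goes to zero \cite{SDHS,SH}.

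In this paper we remove the localization hypothesis. For the spring model of \cite{NSS} the area law turns out to hold on every graph of bounded degree, at every strength of the disorder, with arbitrary masses, and with a constant independent of the temperature. For general harmonic systems we find the best possible bound in terms of the potential energy. We then prove a bound with the same sharp constant for anharmonic systems with convex on-site potentials. Their states are not Gaussian, and no formula for the negativity is available. Instead we write the relevant wave functions as averages of product vectors and follow the norm along an interpolating martingale.

Section~\ref{sec:results} contains the results, their applications and their limitations. Harmonic systems are treated in Section~\ref{sec:gauss} and anharmonic ones in Section~\ref{sec:anh}. The proof of the area law is completed in Section~\ref{sec:proof}. The Appendix collects the facts about entanglement measures that we use.

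\section{Oscillator Lattices}\label{sec:results}

\subsection{Set-Up and Main Results}

Let $G=(\Gamma,\mathcal E)$ be a graph with degrees at most $\Nm$. Let $\Lambda_0\subset\Lambda\subset\Gamma$ be finite, put $\Lambda_1=\Lambda\setminus\Lambda_0$, and let $\partial\Lambda_0$ be the set of sites of $\Lambda_0$ with a neighbor in $\Lambda_1$. On $L^2(\R^\Lambda)=L^2(\R^{\Lambda_0})\otimes L^2(\R^{\Lambda_1})$ we consider
\begin{equation}\label{eq:H}
H=\sum_{x,y\in\Lambda}\big(p_x\hp_{xy}p_y+q_x\hq_{xy}q_y\big)+\sum_{x\in\Lambda}U_x(q_x),\qquad p_x=-i\,\partial/\partial q_x,
\end{equation}
where $\hp$ and $\hq$ are real positive definite matrices. We call the system
\begin{itemize}
\item \emph{harmonic} if all $U_x$ vanish;
\item \emph{attractive} if $\hp$ is diagonal and $\hq_{xy}\le0$ for $x\ne y$;
\item \emph{convex} if it is attractive and every $U_x:\R\to\R$ is a convex function.
\end{itemize}
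The potentials $U_x$ of a convex system need not be even or smooth, and they may grow arbitrarily fast. In all cases considered below the total potential is continuous and bounded below by $c|q|^2-C$ with $c>0$. Hence $H$, defined as a form sum, has thermal states $\rho_\beta=e^{-\beta H}/\Tr e^{-\beta H}$ and a unique, strictly positive ground state. We write $\rho_\infty$ for the ground state projection.

The logarithmic negativity of a state is $\cN(\rho)=\log\|\rho^{T_1}\|_1$, where $T_1$ denotes partial transposition in the first factor. We will estimate a larger quantity. Let $\|\psi\|_\pi$ be the sum of the Schmidt coefficients of a vector $\psi$. Define $\cM(\rho)$ as the infimum of all $K$ for which $\rho$ is a mixture $\int|\psi_z\rangle\langle\psi_z|\,\nu(dz)$ of unit vectors satisfying $2\log\|\psi_z\|_\pi\le K$. By Lemma~\ref{lem:app},
\begin{equation}\label{eq:measures}
\cN(\rho)\le\cM(\rho),\qquad E_F(\rho)\le\cM(\rho),
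\end{equation}
where $E_F$ is the entanglement of formation. For pure states, $E_F$ is the entanglement entropy and $\cN=\cM$.

In a disordered system $\hp$, $\hq$ and the $U_x$ are random. We assume no independence unless we say so. When we write $\E\sup_\beta\cM(\rho_\beta)$, we in fact estimate the expectation of an explicit measurable majorant.

\begin{thm}[Area Law]\label{thm:main}
Let the system be harmonic or convex, and let the off-diagonal entries of $\hp$ and $\hq$ be supported on the edges of $G$. Suppose that, for both $h=\hq$ and $h=\hp$,
\begin{equation}\label{eq:hyp}
\E\log\big(h_{xx}\,(h^{-1})_{xx}\big)\le K\qquad\text{for all }x\in\Lambda.
\end{equation}
Then
\begin{equation}\label{eq:area}
\E\sup_{0<\beta\le\infty}\cM(\rho_\beta)\le\tfrac12(1+\Nm)\big(K+\log(1+2\Nm)\big)\,|\partial\Lambda_0|.
\end{equation}
\end{thm}

No decay of off-diagonal matrix elements and no norm bounds are assumed. For diagonal $\hp$, the left side of \eqref{eq:hyp} with $h=\hp$ is zero. Couplings of longer finite range are included by adding edges to $G$.

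Theorem~\ref{thm:main} rests on deterministic bounds which make no reference to the graph. Let $P$ be the diagonal matrix equal to $-1$ on $\Lambda_0$ and to $1$ on $\Lambda_1$. A matrix is \emph{block diagonal} if it commutes with $P$. For positive definite $h$ let $h_0=\frac12(h+PhP)$ be its block diagonal part, and put
\begin{equation}
\Phi(h)=\Tr\log_+\big(h^{-1/2}PhP\,h^{-1/2}\big),\qquad\log_+=\max(\log,0).
\end{equation}
Let $w_x(h)$ be the sum of $|h_{xy}|$ over all $y$ on the other side of the cut from $x$, and let
\begin{equation}\label{eq:Q}
Q(h)=\sum_{x\in\Lambda_0,\,y\in\Lambda_1}|h_{xy}|\,v_{xy}v_{xy}^T,\qquad v_{xy}=\delta_x-\operatorname{sgn}(h_{xy})\,\delta_y .
\end{equation}
Then $0\le Q(h)\le2\operatorname{diag}w(h)$, and $h+Q(h)=h_0+\operatorname{diag}w(h)$ is block diagonal. Finally, let $f_\beta(t)=\sqrt t\coth(\beta\sqrt t)$ and $f_\infty(t)=\sqrt t$. With $a=\hp$, $b=\hq$ and $Q=Q(b)$, define
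\begin{equation}\label{eq:F}
F_\beta=\tfrac12\Tr\Big[\log f_\beta\big(a^{1/2}(b+Q)a^{1/2}\big)-\log f_\beta\big(a^{1/2}b\,a^{1/2}\big)\Big].
\end{equation}

\begin{thm}[Harmonic Systems]\label{thm:harm}
For every harmonic system and all $0<\beta\le\infty$,
\begin{equation}\label{eq:harm}
\cM(\rho_\beta)\le\tfrac14\Phi(\hq)+\tfrac14\Phi(\hp)\qquad\text{and}\qquad\cM(\rho_\beta)\le F_\beta+\tfrac12\Phi(\hp).
\end{equation}
\end{thm}

\begin{thm}[Convex Systems]\label{thm:convex}
For every convex system and all $0<\beta\le\infty$,
\begin{equation}\label{eq:convex}
\cM(\rho_\beta)\le F_\beta\le F_\infty=\frac14\log\frac{\det\big(\hq+Q(\hq)\big)}{\det\hq}.
\end{equation}
\end{thm}

Note that $F_\infty$ depends neither on the potentials $U_x$ nor on the masses. The right sides of \eqref{eq:harm} and \eqref{eq:convex} are controlled by sums over the sites at the cut. We show in Lemma~\ref{lem:explicit} that
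\begin{align}
\Phi(h)&\le\log\frac{\det(h+Q(h))}{\det h}\le\sum_x\log\big(1+2w_x(h)(h^{-1})_{xx}\big),\label{eq:sum}\\
F_\beta&\le\frac12\sum_x\log\big(1+\beta^2w_x(\hq)\,\hp_{xx}\big)\qquad(\beta<\infty).\label{eq:sumT}
\end{align}

Neither the constant $\frac14$ nor the logarithmic moment in \eqref{eq:hyp} can be improved in general.

\begin{prop}[Optimality]\label{prop:sharp}
Consider harmonic systems and write $h=\hq$.

{\rm(a)} For every $h$ and every cut, the maximum of $\cN(\rho_\infty)$ over all block diagonal $\hp$ equals $\frac14\Phi(h)$. If $\Lambda_0=\{x\}$, then $\Phi(h)\ge\log(h_{xx}(h^{-1})_{xx})$.

{\rm(b)} Let $\hp=1$ and $h=\left(\begin{smallmatrix}A&-W\\-W&A\end{smallmatrix}\right)$ with $W\ge0$ diagonal. Then $\cN(\rho_\infty)=F_\infty$. If $W=\lambda\delta_x\delta_x^T$, then
\[
\tfrac14\log\big(1+2\lambda(h^{-1})_{xx}\big)\le\cN(\rho_\infty)\le\tfrac12\log\big(1+2\lambda(h^{-1})_{xx}\big).
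\]

{\rm(c)} If $\hp=1$, then $\cN(\rho_\infty)\ge\frac12\|h\|^{-2}\sum_{x\in\Lambda_0,\,y\in\Lambda_1}h_{xy}^2$.
\end{prop}

By (a), \eqref{eq:harm} and Section~\ref{sec:proof}, a volume independent bound \eqref{eq:hyp} on $\hq$ is \emph{necessary and sufficient} for an area law that is uniform over all kinetic terms not coupling the two sides. By (b), a logarithmic moment is needed even for unit masses and a single spring across the cut. Part (b), which extends the computation for bisected chains in \cite{AEPW}, also shows that convex on-site potentials never increase the ground state negativity of such a mirror symmetric system. By (c), the surface order is correct for bounded, non-degenerate couplings.

Our method applies to double wells too. There the Green function is replaced by a local susceptibility.

\begin{thm}[Double Wells]\label{thm:quartic}
Let the system be attractive, with $U_x(q)=\alpha_xq^4+\gamma_xq^2+c_xq$, where $\alpha_x>0$ and $\gamma_x,c_x\in\R$. Let $H^0$ be the Hamiltonian with all $c_x$ set to zero, and let
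\[
\chi_{xy}(\beta)=\frac1{\Tr e^{-\beta H^0}}\int_0^\beta\Tr\big[q_xe^{-\tau H^0}q_ye^{-(\beta-\tau)H^0}\big]\,d\tau .
\]
Then $\cM(\rho_\beta)\le2\sum_xw_x(\hq)\chi_{xx}(\beta)$ for $\beta<\infty$. The lower limit of the right side as $\beta\to\infty$ bounds $\cM(\rho_\infty)$.
\end{thm}

\subsection{Applications}

We first return to the setting of \cite{NSS}. Theorems~2.2 and~2.3 of that paper each assume exponential decay of an eigenfunction correlator. For finite range couplings, we can drop this assumption for thermal states and weaken it to a diagonal one for ground states.

\begin{cor}\label{cor:NSS}
Consider harmonic systems with couplings supported on the edges of $G$ and with $\|\hq\|,\|\hp\|,\|(\hp)^{-1}\|\le C$.

{\rm(a)} For all $\beta<\infty$, deterministically, $\cM(\rho_\beta)\le C_1\log(2+\beta)\,|\partial\Lambda_0|$, where $C_1$ depends only on $C$ and $\Nm$.

{\rm(b)} If $\E\log(1+((\hq)^{-1})_{xx})$ is bounded uniformly in $x$ and $\Lambda$, then \eqref{eq:area} holds with $K$ independent of $\Lambda$. This is the case under the hypotheses of \cite[Theorem~2.2]{NSS}.
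\end{cor}

\begin{proof}
Part (a) follows from the second bound in \eqref{eq:harm}, together with \eqref{eq:sum} for $\hp$ and \eqref{eq:sumT}. The first claim in (b) follows from Theorem~\ref{thm:main}. For the second, let $a=\hp$ and $M=a^{1/2}(a^{1/2}\hq a^{1/2})^{-1/2}a^{1/2}$. The decay assumed in \cite{NSS} gives a uniform bound on $\sum_y\E|M_{xy}|$. Since $(\hq)^{-1}=Ma^{-1}M$, we have $((\hq)^{-1})_{xx}\le C(\sum_y|M_{xy}|)^2$. So even the moment of order $\frac12$ is bounded.
\end{proof}

Next, let $G$ be infinite and connected, and consider the spring network
\begin{equation}\label{eq:springs}
H=\sum_{x\in\Lambda}\Big(\frac{p_x^2}{2m_x}+k_xq_x^2+U_x(q_x)\Big)+\sum_{\{x,y\}\in\mathcal E}\lambda_{xy}(q_x-q_y)^2
\end{equation}
with $m_x>0$, $k_x\ge0$, $\lambda_{xy}\ge0$ and convex $U_x$. For \emph{free} boundary conditions we keep only the edges within $\Lambda$. For \emph{fixed} ones we keep all edges and set $q_y=0$ outside $\Lambda$. We call $G$ \emph{uniformly transient} if there is $r<\infty$ such that $f(x)^2\le r\sum_{\{y,y'\}\in\mathcal E}(f(y)-f(y'))^2$ for all $x$ and all finitely supported $f$. Examples are $\Z^\nu$ with $\nu\ge3$ and the Bethe lattice.

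\begin{thm}[Spring Networks]\label{thm:springs}
Let the masses $m_x$ and the convex potentials $U_x$ be arbitrary, possibly random. Assume one of the following, where $0<\lambda_-\le\lambda_+<\infty$.
\begin{enumerate}
\item[(a)] The boundary conditions are free or fixed, $k_x>0$, and $\E\log(1+\lambda_{xy}/k_x)$ is bounded over all ordered pairs of neighbors.
\item[(b)] The boundary conditions are fixed, $\lambda_-\le\lambda_{xy}\le\lambda_+$, and the $k_x$ are i.i.d.\ and not almost surely zero.
\item[(c)] The boundary conditions are fixed, $\lambda_-\le\lambda_{xy}\le\lambda_+$, and $G$ is uniformly transient.
\end{enumerate}
Then there is $C<\infty$ such that $\E\sup_{0<\beta\le\infty}\cM(\rho_\beta)\le C|\partial\Lambda_0|$ for all finite $\Lambda_0\subset\Lambda$.
\end{thm}

\begin{proof}
Write $h=\hq$, which is positive definite in each case. By Theorem~\ref{thm:convex} and \eqref{eq:sum}, it suffices to bound $\E\log(1+2w_x(h^{-1})_{xx})$ uniformly. Indeed, $w_x$ vanishes outside a deterministic set of at most $(1+\Nm)|\partial\Lambda_0|$ sites. We use that $(h^{-1})_{xx}=\sup_ff(x)^2/\langle f,hf\rangle$.

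In case (a), $h\ge\operatorname{diag}k$ gives $(h^{-1})_{xx}\le1/k_x$, and
\[
\log(1+2w_x/k_x)\le2\sum_{y:\{x,y\}\in\mathcal E}\log(1+\lambda_{xy}/k_x).
\]
In case (c), $(h^{-1})_{xx}\le r/\lambda_-$ and $w_x\le\Nm\lambda_+$.

In case (b), choose $\kappa>0$ with $\vartheta=\mathbb P(k_x\ge\kappa)>0$. Fix an infinite self-avoiding path $x=x_0,x_1,\dots$, and let $T$ be the first index with $k_{x_T}\ge\kappa$. Then $\E T\le1/\vartheta$. For $f$ supported in $\Lambda$, the Cauchy--Schwarz inequality gives
\[
f(x)^2=\Big(f(x_T)+\sum_{i=1}^T\big(f(x_{i-1})-f(x_i)\big)\Big)^2\le\Big(\frac1\kappa+\frac T{\lambda_-}\Big)\langle f,hf\rangle .
\]
Thus $\E(h^{-1})_{xx}\le1/\kappa+1/(\vartheta\lambda_-)$, and Jensen's inequality concludes the proof.
\end{proof}

If the $\lambda_{xy}$ are constant and the $k_x$ have a bounded density, then (a) applies. This contains Theorems~2.5 and~2.6 of \cite{NSS} and extends them to all graphs of bounded degree and all disorder strengths, including weak disorder on the Bethe lattice. Case (b) covers Bernoulli springs, and case (c) covers crystals with random masses and couplings and no on-site springs at all.

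We also note what is not proved here. Unlike the conditional theorems of \cite{NSS}, Theorem~\ref{thm:main} assumes couplings of finite range, although Theorems~\ref{thm:harm} and~\ref{thm:convex} do not. We do not claim that \eqref{eq:hyp} is necessary for each individual system with given masses. It fails, for example, on $\Z^2$ without on-site springs, where \eqref{eq:sum} gives an area law only up to a factor $\log\log\operatorname{diam}\Lambda$. Anharmonic bonds are not covered, and Theorem~\ref{thm:quartic} is not uniform in $\beta$ in an ordered phase.

\section{Gaussian States and Determinant Bounds}\label{sec:gauss}

The idea of this section is that the entanglement of a Gaussian vector is bounded by the cost, measured by a determinant, of enlarging its matrix to a block diagonal one. Operator monotonicity then transfers such an enlargement from the Hamiltonian to the state. Matrix means have been used in a related way in \cite{LHAW}, to compare Gaussian R\'enyi-2 entanglement with mutual information.

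\subsection{Block diagonal majorants}

For positive definite $h$ let $Y=h_0^{-1/2}(h-h_0)h_0^{-1/2}$. Then
\[
h=h_0^{1/2}(1+Y)h_0^{1/2},\qquad PhP=h_0^{1/2}(1-Y)h_0^{1/2},\qquad PYP=-Y.
\]
Thus the non-zero eigenvalues of $Y$ are $\pm s_j$, where $s_j=s_j(h)\in(0,1)$ are the non-zero singular values of the off-diagonal block of $Y$. As $h^{-1}PhP$ is similar to $(1+Y)^{-1}(1-Y)$,
\begin{equation}\label{eq:Phis}
\Phi(h)=\sum_j\log\frac{1+s_j}{1-s_j}.
\end{equation}
Note also that $\Phi(S^ThS)=\Phi(h)$ for every invertible block diagonal $S$.

\begin{lemma}\label{lem:major}
If $D\ge h$ is block diagonal, then $\Phi(h)\le\log(\det D/\det h)$. Moreover, there are block diagonal matrices $0<D_-(h)\le h\le D_+(h)$ with
\[
\log\frac{\det D_+(h)}{\det h}=\log\frac{\det h}{\det D_-(h)}=\Phi(h).
\]
\end{lemma}

\begin{proof}
We have $PhP\le PDP=D$. By the min-max principle, the ordered eigenvalues of $h^{-1/2}PhPh^{-1/2}$ are bounded by those of $h^{-1/2}Dh^{-1/2}$. The latter are all at least one, which proves the first claim. For the second, take $D_\pm(h)=h_0^{1/2}(1\pm|Y|)h_0^{1/2}$. These matrices are block diagonal because $Y^2$ is. Their determinants are $\det h_0\prod_j(1\pm s_j)^2$, while $\det h=\det h_0\prod_j(1-s_j^2)$.
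\end{proof}

The product expansions of $\cosh$ and $\sinh$ show that, for $\beta<\infty$ and with $\omega_k=k\pi/(2\beta)$,
\begin{equation}\label{eq:g}
g_\beta(t):=(\log f_\beta)'(t)=\frac1{2t}\Big(1-\frac{2\beta\sqrt t}{\sinh(2\beta\sqrt t)}\Big)=\sum_{k\ge1}\frac{(-1)^{k-1}}{t+\omega_k^2}.
\end{equation}
In particular $0\le g_\beta(t)\le g_\infty(t):=1/(2t)$ and $g_\beta(t)\le1/(t+\omega_1^2)$. With $\tilde h=a^{1/2}ba^{1/2}$ and $\tilde Q=a^{1/2}Q(b)a^{1/2}$, definition \eqref{eq:F} becomes
\begin{equation}\label{eq:Fint}
F_\beta=\frac12\int_0^1\Tr\big[\tilde Q\,g_\beta(\tilde h+s\tilde Q)\big]\,ds .
\end{equation}

\begin{lemma}\label{lem:explicit}
The inequalities \eqref{eq:sum} and \eqref{eq:sumT} hold, and $F_\beta\le F_\infty$.
\end{lemma}

\begin{proof}
Let $X$ be positive definite, $Q=Q(h)$ and $w=\operatorname{diag}w(h)$. From $Q\le2w$ and Hadamard's inequality,
\begin{equation}\label{eq:Had}
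\det(1+X^{1/2}QX^{1/2})\le\det(1+2w^{1/2}Xw^{1/2})\le\prod_x(1+2w_xX_{xx}).
\end{equation}
Lemma~\ref{lem:major} with $D=h+Q$ and \eqref{eq:Had} with $X=h^{-1}$ give \eqref{eq:sum}. Since $\tilde Q\ge0$, inserting $g_\beta\le g_\infty$ in \eqref{eq:Fint} gives $F_\beta\le F_\infty$. Inserting $g_\beta(t)\le1/(t+\omega_1^2)$ and using $\tilde h\ge0$ gives
\[
2F_\beta\le\int_0^1\Tr\big[\tilde Q(\omega_1^2+s\tilde Q)^{-1}\big]ds=\log\det(1+\omega_1^{-2}\tilde Q).
\]
Now \eqref{eq:sumT} follows from \eqref{eq:Had} with $X=\omega_1^{-2}a$, because $2\omega_1^{-2}\le\beta^2$.
\end{proof}

\subsection{Ground and thermal states}

For positive definite $R$ let $\psi_R$ be the unit vector proportional to $e^{-\langle q,Rq\rangle/2}$. The next formula is known; it is the pure state case of \cite[Theorem~3.4]{NSS}.

\begin{lemma}\label{lem:gauss}
$2\log\|\psi_R\|_\pi=\frac12\Phi(R)$.
\end{lemma}

\begin{proof}
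An invertible block diagonal change of variables is implemented by a product unitary. By the singular value decomposition we may therefore assume that $\psi_R$ is a product of functions of one variable and of pair functions $e^{-(u^2+v^2)/2-suv}$, $s=s_j(R)$, with $u$ and $v$ on opposite sides. Write $s=2t/(1+t^2)$ with $0<t<1$. By Mehler's formula, the normalized pair function has Schmidt coefficients $\sqrt{1-t^2}\,t^n$, $n\ge0$. Twice the logarithm of their sum is $\log\frac{1+t}{1-t}=\frac12\log\frac{1+s}{1-s}$. Now use \eqref{eq:Phis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
Let $a=\hp$, $b=\hq$ and
\[
R_\beta(a,b)=a^{-1/2}f_\beta(a^{1/2}ba^{1/2})a^{-1/2}.
\]
For $\beta<\infty$, the partial fraction expansion of $\coth$ gives
\[
R_\beta(a,b)=\frac1\beta a^{-1}+\frac2\beta\sum_{k\ge1}\big(a+(k\pi/\beta)^2b^{-1}\big)^{-1}.
\]
Hence $R_\beta$ is increasing in $b$ and decreasing in $a$ in the operator order, and it is block diagonal if $a$ and $b$ are. Letting $\beta\to\infty$ shows the same for $R_\infty$.

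The ground state is $\psi_R$ with $R=R_\infty(a,b)$, and $\det R_\infty(a,b)=(\det b/\det a)^{1/2}$. Apply Lemma~\ref{lem:major} to the block diagonal majorant $R_\infty(D_-(a),D_+(b))$ of $R$. This gives
\[
\Phi(R)\le\tfrac12\Phi(a)+\tfrac12\Phi(b).
\]
With Lemma~\ref{lem:gauss} we obtain the first bound in \eqref{eq:harm} for $\beta=\infty$. The thermal state of each normal mode is a Gaussian mixture of coherent states. Thus $\rho_\beta$ is a mixture of phase space translates of $\psi_R$. Phase space translations are product unitaries, so the first bound holds for all $\beta$. It implies the second bound for $\beta=\infty$, by \eqref{eq:sum}.

For $\beta<\infty$ we use another decomposition, in the spirit of \cite{White}. In terms of the integral kernel of the semigroup,
\begin{equation}\label{eq:metts}
e^{-\beta H}=\int_{\R^\Lambda}|\psi_{\beta,z}\rangle\langle\psi_{\beta,z}|\,dz,\qquad\psi_{\beta,z}(q)=e^{-\beta H/2}(q,z).
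\end{equation}
By Mehler's formula each $\psi_{\beta,z}$ is a multiple of a translate of $\psi_{R_\beta(a,b)}$. Put $D=b+Q(b)$ and $E=D_-(a)$. Lemmas~\ref{lem:gauss} and~\ref{lem:major} give
\[
2\cM(\rho_\beta)\le\log\frac{\det R_\beta(E,D)}{\det R_\beta(a,D)}+\log\frac{\det R_\beta(a,D)}{\det R_\beta(a,b)}.
\]
The last term is $2F_\beta$. For the first, note that
\[
\log\det R_\beta(a,D)=-\log\det a+\Tr\log f_\beta(D^{1/2}aD^{1/2}).
\]
Since $f_\beta$ is increasing and $E\le a$, the first term is at most $\log(\det a/\det E)=\Phi(a)$.
\end{proof}

\subsection{Cases of equality}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) A block diagonal $\hp$ has $\Phi(\hp)=0$, so $\cN(\rho_\infty)\le\frac14\Phi(h)$. Now take $\hp=h_0^{-1}$. A block diagonal change of variables turns $(\hp,\hq)$ into $(1,1+Y)$. The ground state is then $\psi_R$ with $R=(1+Y)^{1/2}$. Since $PRP=(1-Y)^{1/2}$, we get $\Phi(R)=\frac12\Phi(h)$, and hence equality. For $\Lambda_0=\{x\}$ the off-diagonal block of $Y$ has a single singular value $s$, and the Schur complement formula gives $(1-s^2)^{-1}=h_{xx}(h^{-1})_{xx}$. Now use \eqref{eq:Phis}.

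(b) The matrix $R=h^{1/2}$ acts as $(A-W)^{1/2}$ on vectors $(f,f)$ and as $(A+W)^{1/2}$ on vectors $(f,-f)$. The matrix $P$ exchanges these two subspaces. Thus the eigenvalues of $R^{-1}PRP$ are those of $(A-W)^{-1/2}(A+W)^{1/2}$ together with their reciprocals. The former are at least one, by the operator monotonicity of the square root. Hence
\[
\cN(\rho_\infty)=\tfrac12\Phi(R)=\frac14\log\frac{\det(A+W)}{\det(A-W)}=F_\infty,
\]
where we used $h+Q(h)=(A+W)\oplus(A+W)$. For $W=\lambda\delta_x\delta_x^T$ this equals $\frac14\log(1+2\lambda((A-W)^{-1})_{xx})$. The lower bound follows because $(h^{-1})_{xx}$ is the average of $((A\pm W)^{-1})_{xx}$, and so is at most $((A-W)^{-1})_{xx}$. The upper bound is \eqref{eq:sum}.

(c) Let $R=h^{1/2}$, with blocks $R_{00},R_{01},R_{11}$. By \eqref{eq:Phis},
\[
\cN(\rho_\infty)\ge\sum_js_j(R)=\|R_{00}^{-1/2}R_{01}R_{11}^{-1/2}\|_1\ge\|R_{01}\|_1/\|R\|.
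\]
From $h_{01}=R_{00}R_{01}+R_{01}R_{11}$ we get $\|h_{01}\|_1\le2\|R\|\,\|R_{01}\|_1$. Finally, $\|R\|^2=\|h\|$ and $\|h_{01}\|_1\ge\|h_{01}\|_2^2/\|h\|$.
\end{proof}

\section{Anharmonic States and Their Logarithmic Negativity}\label{sec:anh}

The goal of this section is to prove Theorems~\ref{thm:convex} and~\ref{thm:quartic}. We remove the coupling across the cut by a Hubbard--Stratonovich transformation in imaginary time, and we switch on the auxiliary Gaussian field as a Brownian motion. Such martingales underlie Eldan's stochastic localization \cite{Eldan}. Bauerschmidt and Dagallier \cite{BD} combined the closely related Polchinski flow with correlation inequalities that are uniform in the external field, in order to prove logarithmic Sobolev inequalities. Here the martingale takes values in $L^2(\R^\Lambda)$. The key point is that the growth of its norm involves only the covariance of a boundary variable with its \emph{reflection in imaginary time}.

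\subsection{Discretization}

Since $\hp$ is diagonal, we can rescale each $q_x$ so that $\hp=1$. This is implemented by a product unitary, and it preserves convexity as well as the quartic form of $U_x$. Writing $h$ and $Q$ for the matrices $\tilde h$ and $\tilde Q$ of \eqref{eq:Fint}, we have
\[
H=-\Delta+V,\qquad V(q)=\langle q,hq\rangle+\sum_xU_x(q_x).
\]
For $0\le s\le1$ put $h_s=h+sQ$ and $V_s(q)=V(q)+s\langle q,Qq\rangle$. As the system is attractive, \eqref{eq:Q} yields three facts:
\begin{enumerate}
\item[(i)] $Q$ is positive semidefinite and has non-negative entries.
\item[(ii)] $h_s$ is positive definite and has non-positive off-diagonal entries.
\item[(iii)] $V_1$ is the sum of a function of $q|_{\Lambda_0}$ and a function of $q|_{\Lambda_1}$.
\end{enumerate}

Fix $\beta<\infty$, $z\in\R^\Lambda$ and $n\ge1$, and let $\varepsilon=\beta/(2n+1)$. Let $G_t(q)=(4\pi t)^{-|\Lambda|/2}e^{-|q|^2/4t}$ be the heat kernel. For $\eta=(\eta_1,\dots,\eta_n)\in(\R^\Lambda)^n$ define, with $\varphi_0=z$,
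\begin{equation}\label{eq:Psi}
\Psi_{s,\eta}(q)=\int G_{\varepsilon/2}(q-\varphi_n)\prod_{j=1}^nG_\varepsilon(\varphi_j-\varphi_{j-1})\,e^{-\varepsilon V_s(\varphi_j)+\langle\eta_j,\varphi_j\rangle}\,d\varphi_1\cdots d\varphi_n .
\end{equation}
Because $V\ge c|q|^2-C$, the map $(s,\eta)\mapsto\Psi_{s,\eta}$ is smooth with values in the real space $L^2(\R^\Lambda)$. Each $\Psi_{s,\eta}$ is a strictly positive function. By (iii), $\Psi_{1,\eta}$ is a product vector.

Let $\psi^{(n)}=\Psi_{0,0}$. Then $\psi^{(n)}(q)$ is $G_{\beta/2}(q-z)$ times the expectation of $\exp(-\varepsilon\sum_{j=1}^nV(B(j\varepsilon)))$, where $B$ is a Brownian bridge from $z$ to $q$ in time $\beta/2$. The exponent is a Riemann sum of a continuous function which is bounded below. The Feynman--Kac formula \cite[Section~6]{Simon} and dominated convergence therefore give
\begin{equation}\label{eq:conv}
\psi^{(n)}\longrightarrow\psi_{\beta,z}\quad\text{in }L^2(\R^\Lambda),
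\end{equation}
with $\psi_{\beta,z}$ as in \eqref{eq:metts}.

Write $j^*=2n+1-j$. In $\|\Psi_{s,\eta}\|^2$, label the variables of the second copy of \eqref{eq:Psi} by $j^*$ and use $G_{\varepsilon/2}*G_{\varepsilon/2}=G_\varepsilon$. This shows that $\|\Psi_{s,\eta}\|^2$ is, up to a constant, the normalizing integral of the probability measure $\mu_{s,\eta}$ on $(\R^\Lambda)^{2n}$ with density proportional to
\begin{equation}\label{eq:mu}
\exp\Big(-\sum_{j=1}^{2n+1}\frac{|\varphi_j-\varphi_{j-1}|^2}{4\varepsilon}-\varepsilon\sum_{j=1}^{2n}V_s(\varphi_j)+\sum_{j=1}^n\langle\eta_j,\varphi_j+\varphi_{j^*}\rangle\Big),
\end{equation}
where $\varphi_0=\varphi_{2n+1}=z$. This measure is invariant under $j\mapsto j^*$.

\subsection{A martingale of wave functions}

\begin{prop}\label{prop:mart}
Let $\kappa_n$ be a continuous function on $[0,1]$ such that, for all $s$ and $\eta$,
\begin{equation}\label{eq:kappa}
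\varepsilon\sum_{j=1}^n\sum_{x,y\in\Lambda}Q_{xy}\Cov_{\mu_{s,\eta}}\big(\varphi_j(x),\varphi_{j^*}(y)\big)\le\kappa_n(s).
\end{equation}
Then $\|\psi^{(n)}\|_\pi\le\|\psi^{(n)}\|\exp\int_0^1\kappa_n(s)\,ds$.
\end{prop}

\begin{proof}
Let $\xi(s)=(\xi_1(s),\dots,\xi_n(s))$ consist of independent Brownian motions in $\R^\Lambda$, started at $0$, each with covariance $2\varepsilon sQ$. In this proof $\E$ refers to $\xi$. The generator of $\xi$ is
\[
L=\varepsilon\sum_{j=1}^n\sum_{x,y}Q_{xy}\,\partial_{j,x}\partial_{j,y},\qquad\partial_{j,x}=\partial/\partial\eta_j(x).
\]
Since $\E e^{\langle\xi_j(1),\varphi\rangle}=e^{\varepsilon\langle\varphi,Q\varphi\rangle}$, Tonelli's theorem gives
\begin{equation}\label{eq:HS}
\psi^{(n)}(q)=\E\,\Psi_{1,\xi(1)}(q).
\end{equation}

Differentiation of \eqref{eq:Psi} shows that $(\partial_s+L)\Psi=0$. The function $u(s,\eta)=\|\Psi_{s,\eta}\|$ is smooth and positive, so the chain rule gives
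\[
(\partial_s+L)u=u\cdot\varepsilon\sum_{j=1}^n\sum_{x,y}Q_{xy}\bigg[\frac{\langle\partial_{j,x}\Psi,\partial_{j,y}\Psi\rangle}{u^2}-\frac{\langle\Psi,\partial_{j,x}\Psi\rangle}{u^2}\,\frac{\langle\Psi,\partial_{j,y}\Psi\rangle}{u^2}\bigg].
\]
A derivative $\partial_{j,x}$ inserts $\varphi_j(x)$ into \eqref{eq:mu} when it acts on the first entry of an inner product, and $\varphi_{j^*}(x)$ when it acts on the second. The square bracket is therefore the covariance in \eqref{eq:kappa}, and $(\partial_s+L)u\le\kappa_nu$.

By It\^o's formula, $u(s,\xi(s))\exp(-\int_0^s\kappa_n)$ is a local supermartingale. It is non-negative, so it is a supermartingale by Fatou's lemma. Thus
\[
\E\|\Psi_{1,\xi(1)}\|\le\|\psi^{(n)}\|\exp\int_0^1\kappa_n .
\]
In particular \eqref{eq:HS} holds as a Bochner integral in $L^2$. Since $\Psi_{1,\eta}$ is a product vector, Lemma~\ref{lem:app}(a) yields $\|\psi^{(n)}\|_\pi\le\E\|\Psi_{1,\xi(1)}\|_\pi=\E\|\Psi_{1,\xi(1)}\|$.
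\end{proof}

\begin{cor}\label{cor:mart}
Suppose that the functions $\kappa_n$ can be chosen independently of $z$, and let $I_\beta=\liminf_n2\int_0^1\kappa_n$. Then $\cM(\rho_\beta)\le I_\beta$. If this holds for all $\beta<\infty$, then $\cM(\rho_\infty)\le\liminf_{\beta\to\infty}I_\beta$.
\end{cor}

\begin{proof}
By \eqref{eq:conv} and the lower semicontinuity of $\|\cdot\|_\pi$, the unit vectors $\hat\psi_{\beta,z}=\psi_{\beta,z}/\|\psi_{\beta,z}\|$ satisfy $2\log\|\hat\psi_{\beta,z}\|_\pi\le I_\beta$. By \eqref{eq:metts}, $\rho_\beta$ is a mixture of these vectors. For $\beta>1$ we have $\psi_{\beta,z}=e^{-(\beta-1)H/2}\psi_{1,z}$. The positive function $\psi_{1,z}$ is not orthogonal to the ground state, so $\hat\psi_{\beta,z}$ converges to the ground state as $\beta\to\infty$. Lower semicontinuity gives the last claim.
\end{proof}

\subsection{Convex potentials}

We use the Griffiths inequalities in the following form \cite{Ginibre}, \cite[Section~12]{Simon}. Consider a probability density on $\R^I$ proportional to $\exp(\sum_{i\ne l}J_{il}r_ir_l-\sum_iv_i(r_i))$, with $J_{il}\ge0$ and even $v_i$. Let $X$ and $X'$ be finite products of coordinates $r_i$ and of non-negative even functions of one coordinate which are non-decreasing on $[0,\infty)$. Then $X$ has non-negative mean and $\Cov(X,X')\ge0$, provided that the moments exist.

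The next comparison is known, for example from the Helffer--Sj\"ostrand representation \cite{HS}. We give a proof which needs no regularity.

\begin{lemma}\label{lem:cov}
Let $A$ be a positive definite matrix on $\R^I$ with non-positive off-diagonal entries, and let $u_i:\R\to\R$ be convex. For the probability density proportional to $\exp(-\frac12\langle\varphi,A\varphi\rangle-\sum_iu_i(\varphi_i))$, we have $\Cov(\varphi_i,\varphi_l)\le(A^{-1})_{il}$ for all $i,l$.
\end{lemma}

\begin{proof}
Let $\varphi'$ be an independent copy of $\varphi$, and put $t=(\varphi+\varphi')/\sqrt2$ and $r=(\varphi-\varphi')/\sqrt2$. Then $\Cov(\varphi_i,\varphi_l)$ is the mean of $r_ir_l$. Given $t$, the density of $r$ is proportional to $\exp(-\frac12\langle r,Ar\rangle-\sum_mv_m(r_m))$, where
\[
v_m(r)=u_m\Big(\frac{t_m+r}{\sqrt2}\Big)+u_m\Big(\frac{t_m-r}{\sqrt2}\Big)-2u_m\Big(\frac{t_m}{\sqrt2}\Big).
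\]
The $v_m$ are even and convex and vanish at $0$. Hence they are non-negative and non-decreasing on $[0,\infty)$. Replace $v_m$ by $\sigma\min(v_m,M)$, with $0\le\sigma\le1$. The $\sigma$-derivative of the mean of $r_ir_l$ is $-\sum_m\Cov(r_ir_l,\min(v_m(r_m),M))$, which is non-positive by the Griffiths inequalities. At $\sigma=0$ the mean is $(A^{-1})_{il}$. Now take $\sigma=1$, let $M\to\infty$, and average over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $T$ be the $2n\times2n$ tridiagonal matrix with $2/(4\varepsilon^2)$ on the diagonal and $-1/(4\varepsilon^2)$ next to it. By (ii), the measure \eqref{eq:mu} satisfies the assumptions of Lemma~\ref{lem:cov} with
\[
A=2\varepsilon\,(T\otimes1+1\otimes h_s).
\]
Indeed, $\eta$ and $z$ only add affine terms to the convex functions $\varepsilon U_x$. By (i), we may insert the bound of the lemma into \eqref{eq:kappa} entry by entry. Let $\theta$ be the permutation matrix of $j\mapsto j^*$. It commutes with $T$, so the sum over $j\le n$ is half of the sum over $j\le2n$. Thus \eqref{eq:kappa} holds with
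\[
\kappa_n(s)=\frac\varepsilon2\Tr\big[(\theta\otimes Q)A^{-1}\big]=\frac14\Tr\big[(\theta\otimes Q)(T\otimes1+1\otimes h_s)^{-1}\big].
\]
The eigenvectors of $T$ are $j\mapsto\sin(k\pi j/(2n+1))$ for $1\le k\le2n$. The $k$-th one has eigenvalue $(-1)^{k-1}$ for $\theta$, and eigenvalue $\omega_{k,n}^2$ for $T$, where $\omega_{k,n}=\varepsilon^{-1}\sin(k\pi\varepsilon/(2\beta))$. Therefore
\[
\kappa_n(s)=\frac14\Tr\big[Q\,g^{(n)}(h_s)\big],\qquad g^{(n)}(t)=\sum_{k=1}^{2n}\frac{(-1)^{k-1}}{t+\omega_{k,n}^2}.
\]
We have $\omega_{k,n}\to\omega_k$ as $n\to\infty$, and $\omega_{k,n}\ge k/\beta$. By \eqref{eq:g}, $g^{(n)}\to g_\beta$ uniformly on $(0,\infty)$. Hence $2\int_0^1\kappa_n\to F_\beta$ by \eqref{eq:Fint}. Corollary~\ref{cor:mart} and the inequality $F_\beta\le F_\infty$ of Lemma~\ref{lem:explicit} complete the proof.
\end{proof}

\subsection{Double wells}

We need the inequality of Ding, Song and Sun \cite{DSS}, in the form given in \cite[Section~2]{BD}. Let $A$ be symmetric with non-positive off-diagonal entries, and let $\alpha_i>0$. For the density proportional to $\exp(-\frac12\langle\varphi,A\varphi\rangle-\sum_i\alpha_i\varphi_i^4+\langle\zeta,\varphi\rangle)$, the covariance $\Cov(\varphi_i,\varphi_l)$ at any $\zeta\in\R^I$ is at most its value at $\zeta=0$. In \cite{BD} the $\alpha_i$ are equal, and the general case follows by rescaling the coordinates.

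\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
By this inequality, each covariance in \eqref{eq:kappa} is at most the two-point function of \eqref{eq:mu} with $\eta=0$, $z=0$ and all $c_x=0$. By (i) and the Griffiths inequalities, this function increases when $s$ is lowered to $0$. It increases again when $\varphi_0=\varphi_{2n+1}$ is integrated with weight $e^{-\varepsilon V(\varphi_0)}$ instead of being set to zero. Indeed, the constraint is recovered by inserting $e^{-M|\varphi_0|^2}$ and letting $M\to\infty$.

Let $\langle\cdot\rangle_n$ denote the resulting periodic measure, in which $j$ ranges over $\Z/(2n+1)\Z$. Put $C(d)=\sum_{x,y}Q_{xy}\langle\varphi_0(x)\varphi_d(y)\rangle_n$, so that $C(d)=C(-d)\ge0$. We have $j^*-j\equiv-2j$, and the residues $\pm2j$ with $1\le j\le n$ run through all non-zero residues exactly once. Thus \eqref{eq:kappa} holds with the constant
\[
\kappa_n=\frac\varepsilon2\sum_dC(d)=\frac1{2\beta}\sum_{x,y}Q_{xy}\big\langle\bar\varphi(x)\bar\varphi(y)\big\rangle_n,\qquad\bar\varphi=\varepsilon\sum_{j=0}^{2n}\varphi_j .
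\]
Realize the $\varphi_j$ as the values $\varphi_0+B(j\varepsilon)$ of a Brownian loop of duration $\beta$ with $B(0)=0$. The weight $e^{-\varepsilon\sum_jV(\varphi_j)}$ is at most $\exp(C\beta-c\beta(|\varphi_0|-\|B\|_\infty)_+^2)$, and $|\bar\varphi|\le\beta(|\varphi_0|+\|B\|_\infty)$. Dominated convergence and the Feynman--Kac formula then give $\kappa_n\to\frac12\Tr[Q\chi(\beta)]$.

The quantity $\Tr[Q\chi(\beta)]$ is unchanged when we undo the rescaling of the $q_x$. As $\chi(\beta)$ is positive semidefinite and $Q(\hq)\le2\operatorname{diag}w(\hq)$, it is at most $2\sum_xw_x(\hq)\chi_{xx}(\beta)$. Now apply Corollary~\ref{cor:mart}.
\end{proof}

\section{The Area Law}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be $\hq$ or $\hp$, and put $r_x(h)=h_{xx}(h^{-1})_{xx}\ge1$. Let $\hat h$ be the matrix with entries $h_{xy}/\sqrt{h_{xx}h_{yy}}$. Then $|\hat h_{xy}|\le1$ and $(\hat h^{-1})_{xx}=r_x(h)$. Let $\mathcal B$ be the set of endpoints of the edges between $\Lambda_0$ and $\Lambda_1$. Then $|\mathcal B|\le(1+\Nm)|\partial\Lambda_0|$, and $w_x(\hat h)$ is at most $\Nm$ on $\mathcal B$ and zero elsewhere. By \eqref{eq:sum},
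\begin{equation}\label{eq:final}
\Phi(h)=\Phi(\hat h)\le\log\frac{\det(\hat h+Q(\hat h))}{\det\hat h}\le\sum_{x\in\mathcal B}\big(\log(1+2\Nm)+\log r_x(h)\big).
\end{equation}
By \eqref{eq:hyp}, the expectation of the right side is at most $|\mathcal B|(K+\log(1+2\Nm))$.

For a harmonic system, insert \eqref{eq:final} for both matrices into the first bound of \eqref{eq:harm}. For a convex system, rescale the $q_x$ so that $\hq$ has unit diagonal. The system remains convex and $\cM(\rho_\beta)$ is unchanged. Then \eqref{eq:convex} and \eqref{eq:final} give the claim.
\end{proof}

\appendix

\section{On Schmidt Coefficients and Entanglement Measures}

We define the entanglement of formation $E_F(\rho)$ as the infimum of the average entanglement entropy over all representations of $\rho$ as a mixture of pure states.

\begin{lemma}\label{lem:app}
{\rm(a)} The functional $\|\cdot\|_\pi$ is lower semicontinuous, is invariant under product unitaries, and equals the Hilbert space norm on product vectors. For Bochner integrals, $\|\int\psi_z\,\nu(dz)\|_\pi\le\int\|\psi_z\|_\pi\,\nu(dz)$.

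{\rm(b)} The inequalities \eqref{eq:measures} hold, and $\cN=\cM$ on pure states.
\end{lemma}

\begin{proof}
(a) The quantity $\|\psi\|_\pi$ is the trace norm of the operator with integral kernel $\psi$. Hence it is the supremum of $|\sum_i\langle e_i\otimes e_i',\psi\rangle|$ over finite orthonormal families $(e_i)$ and $(e_i')$ in the two factors. All claims follow from this.

(b) For a unit vector $\psi$ one has $\|(|\psi\rangle\langle\psi|)^{T_1}\|_1=\|\psi\|_\pi^2$, and the entanglement entropy of $\psi$ is at most $2\log\|\psi\|_\pi$; see \cite{VW} and \cite[Appendix~A]{NSS}. This gives the statements about $E_F$ and about pure states. Partial transposition is an isometry of the Hilbert--Schmidt class, so it commutes with the integral defining a mixture. The trace norm is a supremum of continuous seminorms on that class. Therefore $\rho=\int|\psi_z\rangle\langle\psi_z|\,\nu(dz)$ implies $\|\rho^{T_1}\|_1\le\int\|\psi_z\|_\pi^2\,\nu(dz)$, and hence $\cN(\rho)\le\cM(\rho)$.
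\end{proof}

\end{document}
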